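\documentclass[final,12pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\newtheorem{conjec}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{frontmatter}

\title{A Diametric Theorem for Permutations with the Kendall $\tau$-Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The set-antiset method bounds codes over permutations in terms of the
largest anticode. We find the size of the largest anticode under the
Kendall $\tau$-metric for every length $n$ and every even maximal
distance below $\binom{n}{2}$: a ball is always optimal. This analogue
of Kleitman's diametric theorem was conjectured by Buzaglo and Etzion.
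For odd maximal distance we give an exact reduction to an
Erd{\H{o}}s-Ko-Rado problem, and show that the double ball is optimal up
to a factor of $1+o(1)$, uniformly in the distance. The proofs rest on a
shadow theorem for permutations, which we obtain from Schubert
polynomials.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Coding over permutations goes back to Chadwick and Kurz \cite{ChaKur69},
who measured the distance between two rankings by the number of pairs on
which they disagree. This distance, the Kendall $\tau$-metric, later
became the basic error measure of the rank-modulation scheme for flash
memories \cite{JiaSchBru10,BarMaz10}, alongside the $\ell_\infty$-metric
and the Ulam metric.

For $w\in S_n$, $n\geq 2$, let
\[I(w)=\{(i,j) : i<j,\ w(i)>w(j)\}\]
be the set of \emph{inversions} of $w$, and let $\ell(w)=\abs{I(w)}$ be
its \emph{length}. The Kendall $\tau$-distance is
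\[d(u,v)=\abs{I(u)\,\triangle\, I(v)}.\]
Some authors apply this definition to the inverse permutations, which
gives an isometric space. We compose by $(uv)(i)=u(v(i))$. The metric is
then right invariant, and the permutations at distance $1$ from $w$ are
$s_1w,\dots,s_{n-1}w$, where $s_i$ is the transposition of $i$ and $i+1$.
Throughout, $N=\binom{n}{2}$. The \emph{reversal} of $w$ is given by
$\bar{w}(i)=n+1-w(i)$. Since $I(\bar{w})$ is the complement of $I(w)$,
\begin{equation}
\label{eq:antipode}
d(u,w)+d(u,\bar{w})=N \qquad\text{for all } u,w\in S_n.
\end{equation}

A set $A\subseteq S_n$ is an \emph{anticode} with maximal distance $D$ if
$d(u,v)\leq D$ for all $u,v\in A$. We write $\cA(n,D)$ for the largest
size of such a set, and call an anticode of this size \emph{optimal}.
Anticodes are tied to codes by the set-antiset theorem, which originates
with Delsarte \cite{Del73}.

\begin{theorem}[\cite{BuzEtz15}]
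\label{th:setantiset}
If any two distinct members of $C\subseteq S_n$ are at distance greater
than $D$, then $\abs{C}\cdot\cA(n,D)\leq n!$.
\end{theorem}

Finding the optimal anticodes of a metric space is known as its
\emph{diametric problem}. Kleitman \cite{Kle66} solved it for the binary
Hamming space, where it is equivalent to Katona's intersection theorem
\cite{Kat64}, and Ahlswede and Khachatrian \cite{AhlKha98} solved it for
larger alphabets. In the setting of rank modulation it was taken up by
Tamo and Schwartz \cite{TamSch11} for the $\ell_\infty$-metric. There the
distance constraint acts on each coordinate separately, so the problem
becomes one of maximizing a permanent, and they solved it for half of the
parameter range. Bounds for the Ulam metric were given by Devlin and
Douhovnikoff \cite{DevDou24}.

Our subject is the diametric problem for the Kendall $\tau$-metric. We
may assume $D<N$, since otherwise $S_n$ itself is an anticode. Put
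\[L_j=\{w : \ell(w)=j\},\qquad m_j=\abs{L_j},\qquad
B_R=L_0\cup\dots\cup L_R.\]
The $m_j$ are the Mahonian numbers. They satisfy $m_j=m_{N-j}$ and
\begin{equation}
\label{eq:mahonian}
\sum_j m_jz^j=\prod_{i=2}^n(1+z+\dots+z^{i-1}).
\end{equation}
The ball $B_R$ is an anticode with maximal distance $2R$, and the
\emph{double ball} $DB_R=B_R\cup B_Rs_1$ is an anticode with maximal
distance $2R+1$. Buzaglo and Etzion \cite{BuzEtz14} conjectured that both
are always optimal (see also \cite{BuzEtz15} and the open problems in
\cite{JanRav24}). They proved this for $D=2$, $D=3$, and $D=N-1$
\cite{BuzEtz15}, and we know of no other non-trivial case in the
literature. We prove the following.

\begin{itemize}
\item
For even $D$ the conjecture holds in full. For every $n$ and every $R$
with $0\leq 2R<N$,
\[\cA(n,2R)=\abs{B_R}=m_0+m_1+\dots+m_R.\]

\item
For odd $D=2R+1<N$ we have $\cA(n,D)=\abs{B_R}+e(n,R+1)$, where $e(n,k)$
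is the largest number of permutations with $k$ inversions, every two of
which have an inversion in common. From this we deduce that
\[\abs{DB_R}\leq\cA(n,2R+1)\leq
\left(1+O\left(\left(\tfrac{\log n}{n}\right)^{1/6}\right)\right)\abs{DB_R}\]
with an absolute implied constant, and that the lower bound is the exact
value when $n\geq 48(R+1)^3$. We do not obtain the exact value for all
odd $D$.
\end{itemize}

The proof follows the plan of Kleitman and Katona: compress the anticode,
show that its levels have large shadows, and then bound the levels in
pairs. The difficulty lies in the second step, since the shifting of
coordinates that is available in the Hamming space has no counterpart in
$S_n$. We use linear algebra in its place. Stanley \cite{Sta17} introduced
an operator supported on pairs of permutations at distance $1$. Gaetz and
Gao \cite{GaeGao20a} completed it to an action of $\mathfrak{sl}_2$ in
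order to prove the Sperner property of the weak order, and this action was
realized on Schubert polynomials in \cite{HPSW20,GaeGao20b}. The key point
for us is that the Weyl group element of this action agrees with the
reversal $w\mapsto\bar{w}$, up to sign and a unitriangular matrix. By
\eqref{eq:antipode}, the action can therefore detect the maximal distance
of a set.

Section \ref{sec:even} proves the shadow theorem and settles the case of
even $D$. Section \ref{sec:odd} applies the shadow theorem to odd $D$.
Section \ref{sec:conclusion} sums up and states what remains open. One
computation with divided differences is deferred to \ref{ap:a}.

\section{Exact Solution for Even $D$}
\label{sec:even}

We begin with compression, which is the usual two-point symmetrization
applied to the reflections of $S_n$. If $t$ is the transposition of $a$
and $b$, then $wt$ is obtained from $w$ by exchanging the entries in
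positions $a$ and $b$. Call $A\subseteq S_n$ \emph{compressed} if
$wt\in A$ whenever $w\in A$ and $t$ is a transposition with
$\ell(wt)<\ell(w)$. In other words, $A$ is a lower ideal of the Bruhat
order.

\begin{lemma}
\label{lem:twopoint}
Let $t$ be the transposition of $a<b$, and let $H=\{w : w(a)<w(b)\}$. Then
$d(u,v)<d(u,vt)$ for all $u,v\in H$. In particular, $\ell(v)<\ell(vt)$ for
all $v\in H$.
\end{lemma}

\begin{proof}
The pair $\{a,b\}$ contributes $0$ to $d(u,v)$ and $1$ to $d(u,vt)$. Pairs
disjoint from $\{a,b\}$ contribute equally to both distances. Fix
$c\notin\{a,b\}$, and set $E_w=\{i\in\{a,b\} : w(i)<w(c)\}$. The pairs
$\{a,c\}$ and $\{b,c\}$ together contribute $\abs{E_u\triangle E_w}$ to
$d(u,w)$. Each of $E_u$ and $E_v$ is one of $\emptyset$, $\{a\}$,
$\{a,b\}$, and $\abs{E_{vt}}=\abs{E_v}$. Hence
\[\abs{E_u\triangle E_v}=\bigl|\abs{E_u}-\abs{E_v}\bigr|
\leq\abs{E_u\triangle E_{vt}}.\]
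Summing over $c$ gives the first claim. For the second, take $u$ to be the
identity.
\end{proof}

\begin{lemma}
\label{lem:compress}
For every $n$ and $D$ there is a compressed optimal anticode.
\end{lemma}

\begin{proof}
Choose an optimal anticode $A$ that minimizes $\sum_{w\in A}\ell(w)$. Let
$t$ and $H$ be as in Lemma \ref{lem:twopoint}. Form $A'$ by moving every
$w\in A\setminus H$ with $wt\notin A$ to $wt$, so that $\abs{A'}=\abs{A}$.

If $u,v\in A$ are both moved, or both unmoved, their distance does not
change. Suppose $v$ is moved and $u$ is not. If $u\in H$, then
$d(u,vt)<d(u,v)\leq D$ by Lemma \ref{lem:twopoint}. If $u\notin H$, then
$ut\in A$, and $d(u,vt)=d(ut,v)\leq D$. Thus $A'$ is an optimal anticode.
Every move decreases the length, so by the choice of $A$ nothing was
moved. This holds for every $t$, and so $A$ is compressed.
\end{proof}

We now set up the linear algebra. Let $\cP_n$ be the real vector space,
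of dimension $n!$, spanned by the monomials $x^a=x_1^{a_1}\cdots x_n^{a_n}$
with $0\leq a_i\leq n-i$. Write $\delta=(n-1,\dots,1,0)$, and let $w_0$ be
the reversal of the identity. The \emph{divided differences} are defined
by
\[\partial_if=\frac{f(\dots,x_i,x_{i+1},\dots)-f(\dots,x_{i+1},x_i,\dots)}
{x_i-x_{i+1}}.\]
The \emph{Schubert polynomials} $\Sch_w$, $w\in S_n$, of Lascoux and
Sch\"utzenberger are the unique polynomials satisfying
\begin{equation}
\label{eq:schubert}
\Sch_{w_0}=x^\delta,\qquad
\partial_i\Sch_w=\begin{cases}
\Sch_{ws_i} & w(i)>w(i+1),\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
They form a basis of $\cP_n$, and $\Sch_w$ is homogeneous of degree
$\ell(w)$ (see \cite[Chapter IV]{Mac91}).

Define three linear operators on $\cP_n$ by
\[\nabla x^a=\sum_{i=1}^n a_i\,\frac{x^a}{x_i},\qquad
\Delta x^a=\sum_{i=1}^n (n-i-a_i)\,x_ix^a,\qquad
\theta x^a=x^{\delta-a}.\]
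Thus $\nabla=\sum_i\partial/\partial x_i$, $\theta f=x^\delta f(1/x)$, and
$\Delta=\theta\nabla\theta$. Here and below, substitutions such as $1/x$
are made in each variable. The first part of the next lemma is due to
Hamaker, Pechenik, Speyer, and Weigandt, and the second to Gaetz and Gao.
They also find the coefficients, which we shall not need.

\begin{lemma}[\cite{HPSW20,GaeGao20b}]
\label{lem:known}
For every $w\in S_n$:
\begin{enumerate}
\item
$\nabla\Sch_w$ is a linear combination of the $\Sch_{s_kw}$ with
$\ell(s_kw)=\ell(w)-1$.
\item
$\Delta\Sch_w$ is a linear combination of the $\Sch_{wt}$, where $t$ is a
transposition and $\ell(wt)=\ell(w)+1$.
\end{enumerate}
\end{lemma}

In \cite{GaeGao20b} the polynomials are homogenized and indexed by inverse
permutations, neither of which affects the second part. In the first part
it is essential that $s_k$ acts on the left, so we recall the reason. We
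have
\[\nabla x^\delta=\sum_{i=1}^{n-1}(n-i)\,\partial_ix^\delta
=\sum_{i=1}^{n-1}(n-i)\,\Sch_{s_{n-i}w_0}.\]
Since $\nabla$ commutes with every $\partial_i$, the claim passes from
$w_0$ to all of $S_n$ by \eqref{eq:schubert}.

Our next aim is to describe $\theta$ in the Schubert basis. Write
$\hat{x}_p$ for the list of variables
$(x_1,\dots,x_{p-1},x_{p+1},\dots,x_n)$. The following elementary lemma is
proved in \ref{ap:a}.

\begin{lemma}
\label{lem:delete}
Let $w\in S_n$, and let $w'\in S_{n-1}$ be obtained by deleting the entry
in position $p$ and keeping the relative order of the other entries.
\begin{enumerate}
\item
If $w(p)=1$, then $\Sch_w$ is divisible by $x_1\cdots x_{p-1}$, and
\[\Sch_w|_{x_p=0}=x_1\cdots x_{p-1}\,\Sch_{w'}(\hat{x}_p).\]
\item
If $w(p)=n$, then $\deg_{x_j}\Sch_w<n-j$ for all $j<p$, and the
coefficient of $x_p^{n-p}$ in $\Sch_w$ is $\Sch_{w'}(\hat{x}_p)$.
\end{enumerate}
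\end{lemma}

Order $S_n$ by writing $u\succ w$ when $(u^{-1}(1),\dots,u^{-1}(n))$ is
lexicographically larger than $(w^{-1}(1),\dots,w^{-1}(n))$. This order,
and the next lemma, are suggested by Watanabe's highest-weight theory of
Kra\'skiewicz-Pragacz modules \cite{Wat16}, whose characters are the
Schubert polynomials. We give a direct proof. The polynomials
$\theta\Sch_w$ were also studied in \cite{FanGuoLiu20}.

\begin{lemma}
\label{lem:triangular}
For every $w\in S_n$,
\[\theta\Sch_w\in\Sch_{\bar{w}}+\spn\{\Sch_{\bar{u}} : u\succ w\}.\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. For
$0\leq p\leq n$, let $G_p$ be the span of the monomials $x^a\in\cP_n$ with
$a_j<n-j$ for all $j\leq p$. Counting monomials gives
$\dim G_p=(n-p)(n-1)!$. If $u^{-1}(1)>p$, then $\bar{u}^{-1}(n)>p$, and so
$\Sch_{\bar{u}}\in G_p$ by the second part of Lemma \ref{lem:delete}.
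There are exactly $(n-p)(n-1)!$ such permutations $u$, and therefore
\begin{equation}
\label{eq:Gp}
G_p=\spn\{\Sch_{\bar{u}} : u^{-1}(1)>p\}.
\end{equation}

Let $p=w^{-1}(1)$, and let $w'$ be as in Lemma \ref{lem:delete}. By the
first part of that lemma, $\theta\Sch_w\in G_{p-1}$, and the coefficient
of $x_p^{n-p}$ in $\theta\Sch_w$ equals
\[\prod_{j<p}x_j^{n-1-j}\prod_{j>p}x_j^{n-j}\cdot\Sch_{w'}(1/\hat{x}_p)
=(\theta'\Sch_{w'})(\hat{x}_p),\]
where $\theta'$ is the operator $\theta$ of $\cP_{n-1}$. By induction,
\[\theta'\Sch_{w'}=\sum_{u'\succeq w'}c_{u'}\Sch_{\overline{u'}},
\qquad c_{w'}=1.\]

For each $u'$ in this sum, let $u\in S_n$ be the permutation with $u(p)=1$
that becomes $u'$ when position $p$ is deleted. Then $u\succeq w$, with
equality exactly when $u'=w'$. Moreover, $\bar{u}(p)=n$, and deleting
position $p$ from $\bar{u}$ leaves $\overline{u'}$. By the second part of
Lemma \ref{lem:delete}, the polynomial
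\[\theta\Sch_w-\sum_{u'\succeq w'}c_{u'}\Sch_{\bar{u}}\]
lies in $G_{p-1}$, and its coefficient of $x_p^{n-p}$ is zero. Hence it
lies in $G_p$. Every $u$ appearing in \eqref{eq:Gp} satisfies $u\succ w$,
which completes the induction.
\end{proof}

For example, when $n=3$,
\begin{align*}
\theta\Sch_{132}&=\theta(x_1+x_2)=x_1^2+x_1x_2=\Sch_{312}+\Sch_{231},\\
\theta\Sch_{312}&=\theta(x_1^2)=x_2=\Sch_{132}-\Sch_{213}.
\end{align*}

Since we compress towards the identity, it is convenient to relabel the
basis. Put $P_w=\Sch_{\bar{w}}$, a polynomial of degree $N-\ell(w)$. For
$f=\sum_wc_wP_w$, let $\supp(f)=\{w : c_w\neq 0\}$. For $F\subseteq L_j$
and $s\geq 0$, define the \emph{shadow}
\[\Gamma^s(F)=\{u\in L_{j+s} : I(u)\supseteq I(w)\text{ for some }w\in F\}.\]
Every member of $\Gamma^s(F)$ is at distance $s$ from some member of $F$.

\begin{corollary}
\label{cor:three}
The basis $\{P_w\}$ has the following properties.
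\begin{enumerate}
\item
$\supp(\nabla^sP_w)\subseteq\Gamma^s(\{w\})$ for all $w$ and $s$.
\item
If $A$ is compressed, then $\spn\{P_w : w\in A\}$ is closed under $\Delta$.
\item
For every non-zero $f\in\cP_n$ there is $w\in\supp(f)$ with
$\bar{w}\in\supp(\theta f)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two claims follow from Lemma \ref{lem:known}, because
$s_k\bar{w}=\overline{s_{n-k}w}$, $\bar{w}t=\overline{wt}$, and
$\ell(\bar{w})=N-\ell(w)$. For the third, let $v$ be the smallest
permutation, in the order $\succ$, for which $\Sch_v$ occurs in $f$. By
Lemma \ref{lem:triangular}, $\Sch_{\bar{v}}$ occurs in $\theta f$ with the
same coefficient. Now take $w=\bar{v}$.
\end{proof}

The last ingredient expresses $\theta$ through the other two operators. It
is a standard $\mathfrak{sl}_2$ computation.

\begin{lemma}
\label{lem:sl2}
Let $V\subseteq\cP_n$ be spanned by homogeneous polynomials and closed
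under $\Delta$. If $f\in V$ is homogeneous and $\nabla^Tf=0$ for some
$T\geq 1$, then
\[\theta f\in V+\nabla V+\dots+\nabla^{T-1}V.\]
\end{lemma}

\begin{proof}
Checking on monomials shows that
$(\nabla\Delta-\Delta\nabla)g=(N-2\deg g)g$ for homogeneous $g$. By
induction, for such $g$ and for $a,b\geq 1$ there are scalars $c,c'$ with
\begin{equation}
\label{eq:commute}
\Delta\nabla^ag=\nabla^a\Delta g+c\,\nabla^{a-1}g,\qquad
\nabla\Delta^bg=\Delta^b\nabla g+c'\Delta^{b-1}g.
\end{equation}
Set
\[Y=\sum_{a=0}^{T-1}\nabla^aV,\qquad
Z=\spn\{\Delta^b\nabla^af : 0\leq a<T,\ b\geq 0\}.\]
By the first identity in \eqref{eq:commute}, $Y$ is closed under $\Delta$,
and hence $Z\subseteq Y$. The space $Z$ is closed under $\Delta$ by
definition. It is also closed under $\nabla$, by the second identity and
the assumption $\nabla^Tf=0$.

Both operators are nilpotent, so $Z$ is closed under $e^{-\nabla}$ and
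$e^{\Delta}$ as well. Taylor's formula and the identity
$e^\Delta=\theta e^\nabla\theta$ give
\[e^{-\nabla}g=g(x-1),\qquad
e^{\Delta}g=(1+x)^\delta\,g\left(\frac{x}{1+x}\right),\]
where $(1+x)^\delta=\prod_i(1+x_i)^{n-i}$. Therefore
$e^{-\nabla}e^{\Delta}f=x^\delta f(1-1/x)$, and
\[e^{\Delta}e^{-\nabla}e^{\Delta}f=x^\delta f(-1/x)=(-1)^{\deg f}\,\theta f.\]
It follows that $\theta f\in Z\subseteq Y$.
\end{proof}

We can now prove the two theorems of this section. The first plays the
role of Katona's shadow theorem for intersecting families \cite{Kat64}.
For $A\subseteq S_n$ we write $A_j=A\cap L_j$.

\begin{theorem}
\label{th:shadow}
Let $A\subseteq S_n$ be a compressed anticode with maximal distance
$D\leq N$. Then for all $j$ and all $0\leq s\leq N-D$,
\[\abs{\Gamma^s(A_j)}\geq\abs{A_j}.\]
\end{theorem}

\begin{proof}
We may assume $s\geq 1$. Let $V=\spn\{P_w : w\in A\}$ and
$V_j=\spn\{P_w : w\in A_j\}$. By the first part of Corollary
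\ref{cor:three}, $\nabla^s$ maps $V_j$ into
$\spn\{P_u : u\in\Gamma^s(A_j)\}$. It suffices to show that this map is
injective.

Suppose that $\nabla^sf=0$ for some non-zero $f\in V_j$. The polynomial
$f$ is homogeneous, and $V$ is closed under $\Delta$ by the second part of
the corollary. Lemma \ref{lem:sl2} therefore gives
\[\theta f\in V+\nabla V+\dots+\nabla^{s-1}V.\]
Using the first part again, every member of $\supp(\theta f)$ is within
distance $s-1$ of a member of $A$. By the third part,
$\bar{w}\in\supp(\theta f)$ for some $w\in A$. Hence there is $u\in A$
with $d(u,\bar{w})\leq s-1$. But then \eqref{eq:antipode} yields
\[d(u,w)\geq N-s+1>D,\]
which is impossible, as $u,w\in A$.
\end{proof}

\begin{corollary}
\label{cor:pair}
Let $A\subseteq S_n$ be a compressed anticode with maximal distance $D<N$.
Then $A_j=\emptyset$ for $j>D$, and for $0\leq i\leq D$,
\[\abs{A_i}+\abs{A_{D+1-i}}\leq m_i.\]
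\end{corollary}

\begin{proof}
A non-empty compressed set contains the identity, which gives the first
claim. For the second, let $s=N-D-1$. The sets $\Gamma^s(A_{D+1-i})$ and
$\{\bar{w} : w\in A_i\}$ both lie in $L_{N-i}$. Each member of the first is
at distance $s$ from some member of $A$. By \eqref{eq:antipode}, each
member of the second is at distance at least $s+1$ from all members of
$A$. The two sets are thus disjoint, and Theorem \ref{th:shadow} gives
\[\abs{A_i}+\abs{A_{D+1-i}}\leq\abs{A_i}+\abs{\Gamma^s(A_{D+1-i})}
\leq m_{N-i}=m_i.\qedhere\]
\end{proof}

\begin{theorem}
\label{th:even}
For all $n$ and $R$ with $0\leq 2R<\binom{n}{2}$,
\[\cA(n,2R)=\abs{B_R}.\]
\end{theorem}

\begin{proof}
The ball $B_R$ gives the lower bound. By Lemma \ref{lem:compress} there is
a compressed optimal anticode $A$, and by Corollary \ref{cor:pair},
\[\abs{A}=\sum_{i=0}^R\bigl(\abs{A_i}+\abs{A_{2R+1-i}}\bigr)
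\leq\sum_{i=0}^Rm_i=\abs{B_R}.\qedhere\]
\end{proof}

As in the Hamming space, the diametric theorem contains an intersection
theorem.

\begin{corollary}
\label{cor:katona}
Let $1\leq t\leq N$ with $N+t$ even. Among the subsets of $S_n$ in which
every two members have at least $t$ common inversions, the set
$\{w : \ell(w)\geq (N+t)/2\}$ has maximum size.
\end{corollary}

\begin{proof}
The given set has the required property, and its size is $\abs{B_R}$ for
$R=(N-t)/2$. Every set with the property is an anticode with maximal
distance $N-t=2R$, so Theorem \ref{th:even} applies.
\end{proof}

\section{Asymptotic Results for Odd $D$}
\label{sec:odd}

When $D$ is odd, Corollary \ref{cor:pair} leaves one level unpaired. For
$k\geq 1$, call $F\subseteq L_k$ \emph{intersecting} if
$I(u)\cap I(v)\neq\emptyset$ for all $u,v\in F$, or equivalently, if all
distances in $F$ are less than $2k$. Let $e(n,k)$ be the largest size of
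an intersecting subset of $L_k$. Fishel, Hurlbert, Kamat, and Meagher
\cite{FHKM19} studied a more restrictive notion, which in our notation
asks for a common inversion of the form $(i,i+1)$.

Let $\sigma_j$ be the number of $w\in L_j$ with $w(i)>w(i+1)$. The map
$w\mapsto ws_i$ shows that
\begin{equation}
\label{eq:sigma}
m_j=\sigma_j+\sigma_{j+1}.
\end{equation}
Since $\sigma_0=0$, the number $\sigma_j$ does not depend on $i$. Clearly
$e(n,k)\geq\sigma_k$. Also, $DB_R$ consists of $B_R$ and the permutations
$w\in L_{R+1}$ with $w(1)>w(2)$, so
\begin{equation}
\label{eq:db}
\abs{DB_R}=\abs{B_R}+\sigma_{R+1}.
\end{equation}

By \eqref{eq:mahonian} and \eqref{eq:sigma},
$\sum_j\sigma_jz^j=z\prod_{i=3}^n(1+z+\dots+z^{i-1})$. A product of
polynomials with positive log-concave coefficients again has log-concave
coefficients \cite{Sta89}. Hence the sequences $m_0,\dots,m_N$ and
$\sigma_1,\dots,\sigma_N$ are positive, symmetric, and log-concave.

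Finally, let $X(w)$ be the number of $i$ with $\ell(s_iw)<\ell(w)$. This
is the number of $i$ with $w^{-1}(i)>w^{-1}(i+1)$. Since
$\ell(w^{-1})=\ell(w)$, we have
\begin{equation}
\label{eq:degree}
X(w)\leq\ell(w),\qquad \sum_{w\in L_j}X(w)=(n-1)\sigma_j.
\end{equation}

\begin{lemma}
\label{lem:reduce}
If $1\leq 2R+1<N$, then $\cA(n,2R+1)=\abs{B_R}+e(n,R+1)$.
\end{lemma}

\begin{proof}
If $F\subseteq L_{R+1}$ is intersecting, then $B_R\cup F$ is an anticode
with maximal distance $2R+1$. Conversely, let $A$ be a compressed optimal
anticode. Then $A_{R+1}$ is intersecting, and by Corollary \ref{cor:pair},
\[\abs{A}=\abs{A_{R+1}}+\sum_{i=0}^R\bigl(\abs{A_i}+\abs{A_{2R+2-i}}\bigr)
\leq e(n,R+1)+\abs{B_R}.\qedhere\]
\end{proof}

\begin{lemma}
\label{lem:twolevel}
Let $1\leq k<N/2$, and let $F\subseteq L_k$ be intersecting. Then
\[\abs{F}\leq m_{k-1}\qquad\text{and}\qquad
\abs{F}+\abs{\Gamma^1(F)}\leq m_k.\]
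\end{lemma}

\begin{proof}
The set $B_{k-1}\cup F$ is a compressed anticode with maximal distance
$2k-1$. Theorem \ref{th:shadow}, with $s=N-2k+1$, gives
$\abs{F}\leq m_{N-k+1}=m_{k-1}$.

The set $F^+=\Gamma^1(F)$ is also intersecting, so $B_k\cup F^+$ is a
compressed anticode with maximal distance $2k+1\leq N$. By Theorem
\ref{th:shadow}, the set $\Gamma^{N-2k-1}(F^+)\subseteq L_{N-k}$ has at
least $\abs{F^+}$ members. It contains no $\bar{v}$ with $v\in F$, since
otherwise $I(\bar{v})\supseteq I(w)$ for some $w\in F$, and
$I(v)\cap I(w)=\emptyset$. Hence $\abs{F}+\abs{F^+}\leq m_{N-k}=m_k$.
\end{proof}

To use the second inequality we need a lower bound on
$\abs{\Gamma^1(F)}$. It comes from the fact that $X$ is nearly constant on
two consecutive levels.

\begin{lemma}
\label{lem:concentration}
Let $\eta=1+\sqrt{2n\ln n}$ and $0\leq k<N$. There is
$\lambda\in[0,n-1]$ such that
\[\sum_{w\in L_j}\abs{X(w)-\lambda}\leq\eta\,m_j\qquad\text{for } j=k,k+1.\]
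\end{lemma}

\begin{proof}
Let $q=m_k/m_{k+1}$, draw $w\in S_n$ with probability proportional to
$q^{\ell(w)}$, and let $\lambda$ be the mean of $X(w)$. The sequence
$m_jq^j$ is log-concave and takes equal values at $k$ and $k+1$, so these
values are its maximum. Hence each of $L_k$ and $L_{k+1}$ has probability
at least $1/(N+1)\geq 2/n^2$.

Let $c_i=\abs{\{j>i : w^{-1}(j)<w^{-1}(i)\}}$. The map
$w\mapsto(c_1,\dots,c_n)$ is a bijection onto
$\prod_i\{0,\dots,n-i\}$, and $\ell(w)=\sum_ic_i$. The $c_i$ are therefore
independent. Moreover, $X(w)$ is the number of $i$ with $c_i>c_{i+1}$, and
changing a single $c_i$ changes this number by at most $1$. By McDiarmid's
bounded-differences inequality \cite{McD89},
\[\Pr\bigl(\abs{X-\lambda}>y\bigr)\leq 2\exp(-2y^2/n).\]
For $y=\sqrt{2n\ln n}$ the right-hand side is $2/n^4$. Thus, in each of
the two levels, at most a $1/n^2$ fraction of the permutations have
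$\abs{X-\lambda}>y$. Since $\abs{X-\lambda}\leq n$ always holds, the claim
follows.
\end{proof}

For small $k$, the classical counting argument for the Erd{\H{o}}s-Ko-Rado
Theorem over a large ground set \cite{ErdKoRad61} gives an exact result.

\begin{lemma}
\label{lem:smallk}
If $n\geq 48k^3$, then $e(n,k)=\sigma_k$.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial, so let $k\geq 2$. We first note that at most
$24\abs{B_{k-2}}$ members of $L_k$ have two prescribed, distinct,
inversions. To see this, sort the entries in the at most four positions
involved. This takes at least two length-decreasing transpositions if done
by bubble sort, so it defines a map into $B_{k-2}$, and the map is at most
$24$-to-one.

Let $F\subseteq L_k$ be intersecting. If some pair $(i,i+1)$ is an
inversion of every member of $F$, then $\abs{F}\leq\sigma_k$. Otherwise,
fix $u\in F$. Every $w\in F$ has one of the $k$ inversions $(a,b)$ of $u$.
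If $b>a+1$, then $w$ also has one of the inversions $(a,a+1)$ and
$(a+1,b)$. If $b=a+1$, fix $v\in F$ with $(a,b)\notin I(v)$; then $w$ also
has one of the $k$ inversions of $v$. Hence
$\abs{F}\leq 24k^2\abs{B_{k-2}}$.

By \eqref{eq:sigma} and \eqref{eq:degree},
$(n-1)\sigma_j\leq j(\sigma_j+\sigma_{j+1})$. For $j\leq k-1$ this gives
$\sigma_j\leq\frac{k-1}{n-k}\sigma_{j+1}$. Summing a geometric series,
\[\abs{B_{k-2}}\leq 2\sum_{j=1}^{k-1}\sigma_j
\leq\frac{2(k-1)}{n-2k+1}\,\sigma_k\leq\frac{\sigma_k}{24k^2},\]
and so $\abs{F}\leq\sigma_k$ in this case too.
\end{proof}

\begin{theorem}
\label{th:odd}
Let $\varepsilon_n=\bigl(6(1+\sqrt{2n\ln n})/(n-1)\bigr)^{1/3}$. For all
$n$ and $R$ with $1\leq 2R+1<\binom{n}{2}$,
\[\abs{DB_R}\leq\cA(n,2R+1)\leq(1+\varepsilon_n)\abs{DB_R}.\]
If $n\geq 48(R+1)^3$, then $\cA(n,2R+1)=\abs{DB_R}$.
\end{theorem}

\begin{proof}
Put $k=R+1$, so that $1\leq k\leq N/2$. In view of \eqref{eq:db} and
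Lemmas \ref{lem:reduce} and \ref{lem:smallk}, it suffices to show that
every intersecting $F\subseteq L_k$ satisfies
$\abs{F}\leq(1+\varepsilon_n)\sigma_k$.

\paragraph{Case 1} Suppose $k=1$ or $2k=N$. If $k=1$, then
$\abs{F}\leq 1=\sigma_1$. If $2k=N$, then $F$ contains at most one of each
pair $w,\bar{w}\in L_k$. Since $\sigma_k=\sigma_{k+1}$ by symmetry, we get
$\abs{F}\leq m_k/2=\sigma_k$.

\paragraph{Case 2} Suppose $2\leq k<N/2$. Let $F^+=\Gamma^1(F)$, and take
$\eta$ and $\lambda$ from Lemma \ref{lem:concentration}. Counting the
pairs at distance $1$ between $F$ and $F^+$ gives
\[\sum_{w\in F}\bigl(n-1-X(w)\bigr)\leq\sum_{u\in F^+}X(u).\]
Applying Lemma \ref{lem:concentration}, then Lemma \ref{lem:twolevel}, and
then Lemma \ref{lem:concentration} together with \eqref{eq:degree}, we
obtain
\begin{align*}
(n-1)\abs{F}&\leq\lambda\bigl(\abs{F}+\abs{F^+}\bigr)+\eta(m_k+m_{k+1})\\
&\leq\lambda m_k+\eta(m_k+m_{k+1})\\
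&\leq(n-1)\sigma_k+\eta(2m_k+m_{k+1}).
\end{align*}
Let $\gamma=\sigma_{k-1}/\sigma_k$. By symmetry and log-concavity,
$0<\gamma\leq 1$ and
\[m_k\leq m_{k+1}=\sigma_{k+1}+\sigma_{k+2}
\leq(\gamma^{-1}+\gamma^{-2})\sigma_k\leq 2\gamma^{-2}\sigma_k.\]
Hence $\abs{F}\leq(1+\varepsilon_n^3\gamma^{-2})\sigma_k$, which is enough
when $\gamma\geq\varepsilon_n$. When $\gamma<\varepsilon_n$, we use
instead the bound $\abs{F}\leq m_{k-1}=(1+\gamma)\sigma_k$ of Lemma
\ref{lem:twolevel}.
\end{proof}

\section{Summary and Conclusions}
\label{sec:conclusion}

We have shown that under the Kendall $\tau$-metric a ball is an optimal
anticode for every even maximal distance below $\binom{n}{2}$, as
conjectured by Buzaglo and Etzion. For odd maximal distance, the double
ball is optimal up to a factor that tends to $1$ uniformly in the
distance, and is exactly optimal once $n\geq 48(R+1)^3$.

These results determine how far Theorem \ref{th:setantiset} can go. For
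codes with minimal distance $2R+1\leq N$ it gives exactly the
sphere-packing bound $n!/\abs{B_R}$, so every code that attains it is a
perfect code. For minimal distance $2R+2\leq N$, no choice of anticode
improves the bound $n!/\abs{DB_R}$ of \cite{BuzEtz15} by more than a
factor of $1+\varepsilon_n$.

We have not classified the optimal anticodes. They need not be balls, as
an example in \cite{BuzEtz14} shows for $n=4$ and $D=2$. The exact value
for general odd $D$ also remains open. By Lemma \ref{lem:reduce}, what is
left of the conjecture of Buzaglo and Etzion is equivalent to the
following statement about a single level.

\begin{conjec}
For all $1\leq k\leq N/2$,
\[e(n,k)=\sigma_k=m_{k-1}-m_{k-2}+\dots+(-1)^{k-1}m_0.\]
\end{conjec}

\appendix
\section{Proof of Lemma \ref{lem:delete}}
\label{ap:a}

\begin{proof}
We prove the first part by descending induction on $p$. The permutations
with $w(n)=1$ are reached from $w_0$ by the steps in \eqref{eq:schubert}
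with $i\leq n-2$. The corresponding operators $\partial_i$ commute with
multiplication by $x_1\cdots x_{n-1}$. Hence
\[\Sch_w=x_1\cdots x_{n-1}\,\Sch_{w'}(x_1,\dots,x_{n-1}),\]
which settles the case $p=n$.

Now let $w(p)=1$ with $p<n$, and put $v=ws_p$. Then $v(p+1)=1$, deleting
this entry from $v$ leaves $w'$, and $\Sch_w=\partial_p\Sch_v$. By
induction $\Sch_v$ is divisible by $x_1\cdots x_p$, so $\Sch_w$ is
divisible by $x_1\cdots x_{p-1}$. Since $\Sch_v$ vanishes at $x_p=0$, the
induction hypothesis also gives
\[\Sch_w|_{x_p=0}
=\frac{\Sch_v(x_1,\dots,x_{p-1},x_{p+1},0,x_{p+2},\dots,x_n)}{x_{p+1}}
=x_1\cdots x_{p-1}\,\Sch_{w'}(\hat{x}_p).\]

For the second part we use ascending induction on $p$. The permutations
with $w(1)=n$ are reached from $w_0$ by the steps with $i\geq 2$. Hence
\[\Sch_w=x_1^{n-1}\,\Sch_{w'}(x_2,\dots,x_n),\]
which settles the case $p=1$.

Now let $w(p+1)=n$, and put $v=ws_p$ and $r=n-p$. Then $v(p)=n$, deleting
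this entry from $v$ leaves $w'$, and $\Sch_w=\partial_p\Sch_v$. The
operator $\partial_p$ does not raise the degree in $x_j$ for $j<p$, so
those degree bounds are inherited from $\Sch_v$. As a polynomial in $x_p$
and $x_{p+1}$, $\Sch_v$ is a combination of monomials $x_p^ax_{p+1}^b$
with $a\leq r$ and $b\leq r-1$. If $a<r$, then
$\partial_p(x_p^ax_{p+1}^b)$ has degree at most $r-2$ in each of the two
variables. If $a=r$, then
\[\partial_p(x_p^rx_{p+1}^b)=\sum_{c=b}^{r-1}x_p^c\,x_{p+1}^{r-1+b-c},\]
which has degree $r-1$ in $x_p$, and in which the coefficient of
$x_{p+1}^{r-1}$ is $x_p^b$. Therefore $\deg_{x_p}\Sch_w<r$, and the
coefficient of $x_{p+1}^{r-1}$ in $\Sch_w$ is the coefficient of $x_p^r$
in $\Sch_v$ with $x_{p+1}$ renamed $x_p$. By induction this is
$\Sch_{w'}(\hat{x}_{p+1})$.
\end{proof}

\end{document}
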